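\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\qq{\mathbb{Q}}
\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\cc{\mathbb{C}}
\def\oo{\mathcal{O}}
\def\LL{\mathcal{L}}
\def\TT{\mathcal{T}}
\def\Kv{\overline{K}_v}
\numberwithin{equation}{section}

\begin{document}

\title{Logarithmic equidistribution of Weierstrass points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a curve of positive genus over a number field, and a place $v$. We prove that the Weierstrass points of the powers $L^{\otimes n}$ of an ample line bundle equidistribute at $v$ against all functions with logarithmic singularities at algebraic points. In particular de Jong's limit formula for local heights holds at every algebraic point and along all integers, as he expected, and no Galois cover is needed. For the logarithm of a rational function we obtain the error term $O(\log n/n^2)$, which is of optimal order, for all but $O(\log\log T)$ integers $n\le T$ if $v$ is finite, and for all but $O(T^\varepsilon)$ if $v$ is infinite. The same error term holds for every $n$ once a bounded number of points is omitted.
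\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$, a place $v$ of $K$, an embedding $\overline K\subset\Kv$, and a smooth projective geometrically connected curve $X$ over $K$ of genus $g\ge1$. We write $X_v$ for the associated Riemann surface or Berkovich curve at $v$, and $\mu_v$ for the canonical probability measure of Arakelov and Zhang on $X_v$.

A line bundle $\LL$ of degree $N+g-1$, with $N\ge g$, has exactly $N$ independent sections. Their Wronskian vanishes on the Weierstrass divisor $W(\LL)$, of degree $gN^2$. Sums over this divisor are always taken with multiplicities. Choose line bundles $L$ and $M$ on $X$ with $\deg L>0$, and for large $n$ put:
\[ \LL_n=L^{\otimes n}\otimes M\,,\qquad W_n=W(\LL_n)\,. \]

\begin{thmA}
Let $S\subset X(\overline K)$ be finite. Let $\varphi\colon X_v\setminus S\to\rr$ be continuous, and suppose that $\varphi=O(|\log|t|_v|)$ near each point of $S$, where $t$ is a local parameter. Then:
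\[ \frac1{\deg W_n}\sum_{q\in W_n,\ q\notin S}\varphi(q)\longrightarrow\int_{X_v}\varphi\,\mu_v \]
as $n$ tends to infinity through all integers.
\end{thmA}

The closest earlier result is Theorem~C of de Jong \cite{dj}. There $x\colon X\to\mathbb P^1$ is a Galois cover, totally ramified at a point $o$ above $\infty$, and one takes $L=\oo(o)$ and $\varphi=\log|x-x(p)|_v$, so that the integral is a local canonical height of $p$. The point $p$ is assumed to lie outside some $W_n$, and the limit is taken over those $n$ for which $p\notin W_n$. De Jong expected both restrictions to be unnecessary. Theorem~A confirms this, and it applies to any curve, any $L$ of positive degree and any rational function.

For torsion points on elliptic curves the limit formula is due to Everest and n\'i Fhlathu\'in \cite{enf}. Szpiro and Tucker \cite{st} proved an analogue for rational maps, and the parallel question for torsion points on abelian varieties is the subject of \cite{djls}. For continuous $\varphi$ the statement is one of weak equidistribution. This goes back to Mumford and Neeman \cite{ne} over $\cc$, and to Amini \cite{am} over non-archimedean fields of residue characteristic zero. Our concern is with the singularities, which make the problem arithmetic: Theorem~A fails if transcendental points are allowed in $S$ (Remark~\ref{transc}).

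Next we turn to the speed of convergence. For a non-zero rational function $f$ on $X\otimes\overline K$ put:
\[ \Delta_n(f)=\frac1{\deg W_n}\sum_{q\in W_n,\ f(q)\ne0,\infty}\log|f(q)|_v-\int_{X_v}\log|f|_v\,\mu_v\,. \]

\begin{thmB}
Call $n$ $C$-exceptional if $|\Delta_n(f)|>C(\log n)/n^2$.

(i) If $v$ is non-archimedean, there is a $C$ such that the number of $C$-exceptional $n\le T$ is $O(\log\log T)$.

(ii) If $v$ is archimedean, then for each $\varepsilon>0$ there is a $C$ such that the number of $C$-exceptional $n\le T$ is $O(T^\varepsilon)$.

In neither statement can $\log n$ be replaced in general by a function which is $o(\log n)$.
\end{thmB}

The proof in \cite{dj} rests on Faltings's approximation theorem and gives no rate. De Jong and M\"uller \cite[Section~6]{djm} ask for one in their related limit formula on hyperelliptic jacobians. They expect the local height of $nQ$ with respect to the theta divisor to be $O(\log n)$. They note that at archimedean places this is known in genus one, and would follow in general from a conjecture of Lang. Theorem~\ref{multiples} below gives this bound outside sets as thin as those of Theorem~B, for every subvariety of every abelian variety.

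We are not able to remove the exceptional set; see Remark~\ref{open}. Our last result shows that any exception is caused by a bounded number of Weierstrass points. It has no arithmetic hypothesis.

\begin{thmC}
Let $f$ be a non-zero rational function on $X\otimes\Kv$, and $S$ the set of its zeros and poles. There is a constant $C$ with the following property. If $\LL$ is any line bundle on $X\otimes\Kv$ of degree $N+g-1$ with $N\ge C$, then all but at most $g^2\#S$ points $q$ of $W(\LL)$ satisfy $N^{-C}\le|f(q)|_v\le N^C$, and uniformly in $\LL$ we have:
\[ \frac1{gN^2}\sum_{\substack{q\in W(\LL)\\ N^{-C}\le|f(q)|_v\le N^C}}\log|f(q)|_v=\int_{X_v}\log|f|_v\,\mu_v+O\Big(\frac{\log N}{N^2}\Big)\,. \]
\end{thmC}

As in \cite{dj}, we express the sums through a N\'eron function of the theta divisor. When $p\in W_n$ this function is infinite at the relevant point, and it must be replaced by the leading Taylor coefficient of a Wronskian. That coefficient is an explicit polynomial in $N$ times one of finitely many functions on the jacobian which do not depend on $N$. Faltings's theorem applies to these functions. For Theorem~B we use Skolem's method at the finite places. At the infinite places we combine the determinant method, linear forms in abelian logarithms and the Ax--Lindemann theorem.

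The paper is arranged as follows. Section~\ref{green} collects facts on Green's functions. In Section~\ref{wronskian} we compute the leading coefficient, and in Section~\ref{discs} we study Weierstrass points in small discs. Theorems~A and~C are proved in Section~\ref{proofAC}. Section~\ref{dioph} contains the diophantine estimate, from which Theorem~B is deduced in Section~\ref{proofB}.

\section{Green's functions and the theta divisor}\label{green}

We write $|\cdot|$ for $|\cdot|_v$, scaled so that it extends the usual or the $\ell$-adic absolute value of $\qq$. Our statements are unaffected by finite extensions of $K$, and we make such extensions freely. In particular we fix $o\in X(K)$ and use it to identify $P=\mathrm{Pic}^{g-1}X$ with the jacobian.

A set of $\Kv$-points of an affine variety is called \emph{bounded} if each regular function is bounded on it. Given a finite affine open cover of a projective variety, one can choose a bounded subset of each member so that these subsets still cover all $\Kv$-points \cite[Section~2.2]{bg}. A reduced closed subscheme $Y$ of a projective variety has a Weil function $\lambda_Y$ with values in $[0,\infty]$, see \cite{si}. If $F_1,\dots,F_m$ generate the ideal of $Y$ on an affine open set, then $\lambda_Y=-\log\max_j|F_j|+O(1)$ on its bounded subsets.

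For the following facts see \cite{zh}, \cite[Chapter~3]{th} and \cite[Section~2]{dj}. For $p\in X(\Kv)$ the admissible pairing $(p,\cdot)_a$ is the function on $X_v\setminus\{p\}$ determined by:
\[ dd^c(p,\cdot)_a=\mu_v-\delta_p\,,\qquad\int(p,\cdot)_a\,\mu_v=0\,. \]
It is continuous, and $(p,\cdot)_a+\log|t|$ extends continuously over $p$ if $t$ is a local parameter. The pairing is symmetric. If $\mathrm{div} f=\sum m_p\,p$, then:
\begin{equation}\label{logf}
\log|f|=\int\log|f|\,\mu_v-\sum_p m_p\,(p,\cdot)_a\,.
\end{equation}
Smooth functions are dense in the continuous functions on $X_v$, and for smooth $\varphi$ we have:
\begin{equation}\label{smooth}
\int(p,\cdot)_a\,dd^c\varphi=\int\varphi\,\mu_v-\varphi(p)\,.
\end{equation}
For non-archimedean $v$, by a smooth function we mean a piecewise affine function on a skeleton $\Gamma\subset X_v$, composed with the retraction onto $\Gamma$. The measures $\mu_v$ and $dd^c\varphi$ are then supported on $\Gamma$. The function $(p,\cdot)_a$ is constant on the closure of each component of $X_v\setminus\Gamma$ which does not contain $p$.

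Let $\Theta\subset P$ be the divisor of effective classes. For $\lambda_\Theta$ we take a N\'eron function. If $\theta$ is an equation of $\Theta$ on an affine open set $U$, then $\lambda_\Theta+\log|\theta|$ extends to a continuous function on $U(\Kv)$, bounded on bounded sets.

From now on $\LL$ denotes a line bundle on $X\otimes\Kv$ of degree $N+g-1$ with $N\ge g$. Put:
\[ \iota_\LL\colon X\to P\,,\quad q\mapsto\LL(-Nq)\,,\qquad\psi_\LL=\lambda_\Theta\circ\iota_\LL\,. \]
Then $W(\LL)=\iota_\LL^*\Theta$; the reason is recalled in the next section. The map $\iota_\LL$ is an Abel--Jacobi embedding followed by multiplication by $-N$ and a translation. So $\psi_\LL$ is the restriction to $X$ of a N\'eron function for a divisor algebraically equivalent to $N^2\Theta$. Such restrictions are admissible, by \cite[Section~4.7]{zh} and \cite[Section~4]{he}. This means that:
\begin{equation}\label{psi}
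\psi_\LL=\sum_{q\in W(\LL)}(q,\cdot)_a+c(\LL)
\end{equation}
for a constant $c(\LL)$. We use this formula to extend $\psi_\LL$ to $X_v$, and then $c(\LL)=\int\psi_\LL\,\mu_v$. The quantity that we have to estimate is:
\[ E_p(\LL)=\sum_{q\in W(\LL),\ q\ne p}(p,q)_a\,. \]

\section{The leading coefficient of the Wronskian}\label{wronskian}

In this section $K$ may be any field of characteristic zero. Fix $p\in X(K)$ and a local parameter $t\in K(X)$ at $p$. Let $\mathcal P$ be a Poincar\'e bundle on $X\times P$. For a geometric point $z$ of $P$, the non-zero elements of $H^0(\mathcal P_z(gp))$, viewed as rational sections of $\mathcal P_z$, have exactly $g$ different orders at $p$. These lie between $-g$ and $g-1$. We write them as:
\[ \nu_1-1>\nu_2-2>\dots>\nu_g-g\,. \]
This defines a partition $\nu(z)$ with $g\ge\nu_1\ge\dots\ge\nu_g\ge0$, whose size $|\nu(z)|$ is at most $g^2$. Put $\nu_i=0$ for $i>g$. For such a partition $\nu$ and for $N\ge g$ let:
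\[ d_\nu(N)=\prod_{1\le i<j\le N}\frac{\nu_i-\nu_j+j-i}{j-i}=\prod_{(i,j)\in\nu}\frac{N+j-i}{h_{ij}}\,. \]
The second equality is the hook content formula, the $h_{ij}$ being the hook lengths. Thus $d_\nu$ is a polynomial of degree $|\nu|$. Its values at the integers $N\ge g$ are positive integers.

\begin{prop}\label{leading}
The variety $P$ has a finite cover by affine open sets $U$, each carrying functions $\pi_\nu\in\oo(U)$ indexed by the partitions above, with the following properties. The function $\theta=\pi_\emptyset$ is an equation of $\Theta$. If $z$ is a geometric point of $U$ and $\nu=\nu(z)$, then $\pi_\nu(z)\ne0$, and for all $N\ge g$ we have:
\[ \theta\big(z+N(p-q)\big)=d_\nu(N)\,\pi_\nu(z)\,t(q)^{|\nu|}+\text{higher order terms in }t(q)\,. \]
\end{prop}

The occurrence of Schur functions in the expansion of theta functions is known from the theory of the KP hierarchy; see Nakayashiki \cite{na}, and Birkenhake and Vanhaecke \cite{bv} for the order of vanishing. We give a direct proof, as we need the $\pi_\nu$ to be algebraic over $K$ and independent of $N$.

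\begin{proof}
For $N\ge g$ the direct image $V_N$ of $\mathcal P(Np)$ on $P$ is locally free of rank $N$, and commutes with base change. Take $U=\mathrm{Spec}\,R$ so small that $V_g$ and $\mathcal P|_{\{p\}\times U}$ are free. Then $\mathcal P$ can be trivialised on the formal neighbourhood of $\{p\}\times U$, so that $V_N(U)\subset t^{-N}R[[t]]$. Choose a basis $e_1,\dots,e_g$ of $V_g(U)$, and for $j>g$ an element $e_j=t^{-j}+\cdots$ of $V_j(U)$. Then $e_1,\dots,e_N$ is a basis of $V_N(U)$. Write $e_j=\sum_kc_{j,k}t^k$, and define:
\[ \pi_\nu=\det(c_{j,\nu_i-i})_{1\le i,j\le N}\in R\,. \]
This does not depend on $N\ge g$, since for $i>g$ we have $c_{i,-i}=1$ and $c_{j,-i}=0$ for $j<i$. Consider the Wronskian:
\[ w_N=\det\Big(\frac1{(N-i)!}\frac{d^{N-i}}{dt^{N-i}}\,(t^Ne_j)\Big)_{1\le i,j\le N}\in R[[t]]\,. \]
Its constant term is $\theta=\pi_\emptyset$.

On $X\times U$, the map from $V_N$ to the bundle of jets of order $<N$ is a two-term complex which computes the cohomology of the family $\mathcal P_z(Np-Nq)$, compatibly with base change. By the determinantal description of $\Theta$, its determinant defines the pullback of $\Theta$ under $\Phi(q,z)=z+N(p-q)$. Restricting to $q=p$ we see that $\theta$ is an equation of $\Theta$. It follows that $\Phi^*\theta=u\,w_N$ for a unit $u$ of $R[[t]]$. Setting $t=0$ gives $\theta=u(0)\theta$, and hence $u(0)=1$.

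Now specialise to $z$ and let $\nu=\nu(z)$. The space $H^0(\mathcal P_z(Np))$ has a basis $f_j=t^{\nu_j-j}+\cdots$, for $1\le j\le N$. The matrix of the coefficients of the $t^{\nu_i-i}$ in the $f_j$ is unitriangular. Therefore:
\[ e_1\wedge\dots\wedge e_N=\pi_\nu(z)\,f_1\wedge\dots\wedge f_N\,, \]
and in particular $\pi_\nu(z)\ne0$. The Wronskian of the $t^Nf_j$ begins with $t^{|\nu|}\det\binom{N+\nu_j-j}{N-i}$, and by Vandermonde's formula this determinant equals $d_\nu(N)$.
\end{proof}

We return to the setting of Section~\ref{green}. By the proposition over $\Kv$, the multiplicity $w$ of any point $p$ in any $W(\LL)$ is at most $g^2$. So for fixed $p\in X(\Kv)$, formula \eqref{psi} gives:
\begin{equation}\label{limit}
E_p(\LL)+c(\LL)=\lim_{q\to p}\big(\psi_\LL(q)+w\log|t(q)|\big)+O(1)\,.
\end{equation}
Similarly, for fixed $f$ with $\mathrm{div} f=\sum_{p\in S}m_p\,p$, formula \eqref{logf} gives:
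\begin{equation}\label{sumf}
\sum_{q\in W(\LL),\ q\notin S}\log|f(q)|-gN^2\int\log|f|\,\mu_v=-\sum_{p\in S}m_pE_p(\LL)+O(1)\,.
\end{equation}
Both error terms are uniform in $\LL$.

\section{Weierstrass points in small discs}\label{discs}

Cover $X$ by finitely many affine open sets $X_0$, each with an \'etale map $x\colon X_0\to\mathbb A^1$, and cover $X(\Kv)$ by bounded subsets of these. Assign to every $p\in X(\Kv)$ one of the bounded sets containing it, and put $t=x-x(p)$. For all $\rho$ below a bound independent of $p$, the function $t$ identifies a neighbourhood $D(p,\rho)\subset X_v$ of $p$ with the closed disc of radius $\rho$.

\begin{prop}\label{small}
There are constants $s,c_0>0$ such that the following holds for all sufficiently large $N$, all $\LL$ and all $p\in X(\Kv)$. For some $\rho\in[c_0N^{-s},N^{-s}]$, the points $q_1,\dots,q_k$ of $W(\LL)$ in $D(p,\rho)$ number at most $g^2$, and at the other $\Kv$-points $q$ of this disc we have:
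\[ \psi_\LL(q)=-\sum_{i=1}^k\log|t(q)-t(q_i)|+O(\log N)\,. \]
All constants are independent of $\LL$, $p$ and $q$.
\end{prop}

\begin{proof}
We may assume that $z=\LL(-Np)$ lies in a fixed bounded subset of an affine open set $U\subset P$ on which $\Theta$ has an equation $\theta$. Let $\partial_1,\dots,\partial_g$ be a basis of the invariant vector fields on $P$, and $\omega_1,\dots,\omega_g$ the dual basis of $H^0(X,\Omega^1)$. The curve $q\mapsto(q,\iota_\LL(q))$, parametrised by $t$, is the integral curve through $(p,z)$ of the vector field:
\[ \xi_N=\frac{\partial}{\partial x}-N\sum_j\frac{\omega_j}{dx}\,\partial_j \]
on $X_0\times U$. So the Taylor coefficients of a regular function $F$ along this curve are the numbers $\xi_N^kF(p,z)/k!$. For fixed $F$ they are at most $C(CN)^k$ in absolute value. To see this, embed $X_0\times U$ in an affine space and extend $\xi_N$ to a polynomial vector field of bounded degree with coefficients $O(N)$. Then $\xi_N^kF$ has degree $O(k+1)$. In the archimedean case the $k$-th application of $\xi_N$ multiplies the sum of the absolute values of the coefficients by $O(kN)$. In the non-archimedean case it multiplies their maximum by $O(1)$, and $|k!|\ge\ell^{-k}$.

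It follows that $\iota_\LL$ maps $D(p,N^{-2})$ into a fixed bounded subset of $U$. On this disc we therefore have $\psi_\LL=-\log|G|+O(1)$, where:
\[ G=\theta\circ\iota_\LL=\sum_ka_kt^k\,,\qquad a_k=A_k(p,z,N)\,, \]
for certain fixed polynomials $A_k\in\oo(X_0\times U)[u]$.

Since Weierstrass points have multiplicity at most $g^2$, the functions $A_0,\dots,A_{g^2}$ have no common zero at which $u$ is an integer $\ge g$. The projection of their common zero set to the $u$-line is constructible and misses infinitely many points, so it is finite. By the Nullstellensatz, the ideal $(A_0,\dots,A_{g^2})$ contains a polynomial $b\in K[u]$ with $b(N)\ne0$ for all integers $N\ge g$. The product formula gives $|b(N)|\ge N^{-O(1)}$. Hence there is a constant $c\ge1$ such that:
\[ \max_{k\le g^2}|a_k|\ge N^{-c}\,,\qquad |a_k|\le N^{c(k+1)}\quad\text{for all }k\,. \]

Put $s=c(g^2+3)+1$. For $N\ge8$ and $\rho\le N^{-s}$ these inequalities give:
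\[ \sum_{k>g^2}|a_k|\rho^k\le2N^{c(g^2+2)}\rho^{g^2+1}\le\tfrac14\max_{k\le g^2}|a_k|\rho^k\,. \]
Two non-zero terms $|a_j|\rho^j$ and $|a_k|\rho^k$ with $j\ne k$ are within a factor $4g^2$ of each other only for $\log\rho$ in an interval of length at most $2\log(4g^2)$. So for a suitable $c_0$, depending only on $g$, there is a $\rho\in[c_0N^{-s},N^{-s}]$ for which one term $|a_k|\rho^k$, with $k\le g^2$, is at least twice the sum of all the others. For this $k$ we have $\log|a_k|=O(\log N)$.

By Rouch\'e's theorem or by the Newton polygon, $G$ has exactly $k$ zeros $t_1,\dots,t_k$ in $|t|\le\rho$. Let $H=G/\prod(t-t_i)$. If $v$ is non-archimedean, then $|H|=|a_k|$ on the disc. If $v$ is archimedean, then $H$ has no zero on the disc, $|H|\ge2^{-k-1}|a_k|$ for $|t|=\rho$, and $|H|\le N^{O(1)}$ for $|t|=2\rho$. In both cases we conclude that $\log|H|=O(\log N)$ on the disc.
\end{proof}

\begin{cor}\label{integral}
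Let $\omega$ be either $\mu_v$, or $dd^c\varphi$ for a smooth function $\varphi$. Then $\int\psi_\LL\,\omega=O(\log N)$ for large $N$, uniformly in $\LL$. In particular $c(\LL)=O(\log N)$.
\end{cor}

\begin{proof}
Let $v$ be archimedean. By Proposition~\ref{small}, the integral of $|\psi_\LL|$ over any disc $D(p,c_0N^{-s})$, against a fixed volume form, is $O(N^{-2s}\log N)$. The surface $X_v$ is covered by $O(N^{2s})$ such discs.

Let $v$ be non-archimedean, and let $\Gamma$ be a skeleton supporting $\omega$. By continuity it suffices to bound $\psi_\LL(\zeta)$ for the points $\zeta\in\Gamma$ of type~2. Infinitely many components of $X_v\setminus\Gamma$ have boundary $\{\zeta\}$. Choose one, $D$, which does not meet $W(\LL)$, and a $\Kv$-point $p$ of $D$. Then $\psi_\LL(\zeta)=\psi_\LL(p)$. For each of the finitely many coordinates $x$, the image $x(\Gamma)$ is a finite graph without classical points, so it meets no disc of sufficiently small radius. Hence $D(p,N^{-s})\subset D$ once $N$ is large in terms of $\Gamma$. Proposition~\ref{small} now applies with $k=0$, and gives $\psi_\LL(p)=O(\log N)$.
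\end{proof}

\section{Proof of Theorems A and C}\label{proofAC}

\begin{proof}[Proof of Theorem C]
Write $\mathrm{div} f=\sum_{p\in S}m_p\,p$. For $p\in S$ let $D_p$ be the disc given by Proposition~\ref{small}. These discs are disjoint for large $N$, and together they contain at most $g^2\#S$ points of $W(\LL)$. The proposition and \eqref{limit} give:
\[ E_p(\LL)+c(\LL)=-\sum_{q\in W(\LL)\cap D_p,\ q\ne p}\log|t(q)|+O(\log N)\,. \]
Substitute this in \eqref{sumf}, and use that $\sum m_p=0$ and that $\log|f|=m_p\log|t|+O(1)$ near $p$. We find that the sum of $\log|f(q)|$ over the points of $W(\LL)$ outside the discs is $gN^2\int\log|f|\,\mu_v+O(\log N)$. Outside the discs we have $N^{-C}\le|f|\le N^C$ for a suitable $C$. The points inside the discs which satisfy these inequalities contribute a further $O(\log N)$.
\end{proof}

Now let $p\in X(K)$. Cover $P(\Kv)$ by bounded subsets of the open sets $U$ of Proposition~\ref{leading}.

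\begin{prop}\label{key}
Suppose that $z=\LL(-Np)$ lies in the chosen bounded subset of $U$, and let $\nu=\nu(z)$. Then, uniformly in $\LL$:
\begin{equation}\label{exact}
E_p(\LL)+c(\LL)=-\log|d_\nu(N)|-\log|\pi_\nu(z)|+O(1)\,.
\end{equation}
Consequently there are a constant $C$ and a finite collection $\mathcal Y_p$ of proper closed subsets of $P$, defined over $K$, with the following property. For every $\LL$ with $N$ large there is a $Y\in\mathcal Y_p$ such that:
\begin{equation}\label{bound}
z\notin Y\quad\text{and}\quad-C\log N\le E_p(\LL)\le C\lambda_Y(z)+C\log N\,.
\end{equation}
\end{prop}

\begin{proof}
We have $\iota_\LL(q)=z+N(p-q)$, so \eqref{exact} follows from \eqref{limit} and Proposition~\ref{leading}. Let $\mathcal Y_p$ consist of the closures in $P$ of the zero sets of the non-zero $\pi_\nu$, for all $U$. If $Y$ belongs to $\pi_\nu$ with $\nu=\nu(z)$, then $z\notin Y$. On the bounded set $|\pi_\nu|$ is bounded above. Moreover $-\log|\pi_\nu|\le C\lambda_Y+O(1)$ there, since a power of the ideal of $Y\cap U$ lies in $(\pi_\nu)$. Finally $d_\nu(N)$ is a positive integer of size $O(N^{g^2})$, so that $\log|d_\nu(N)|=O(\log N)$, and $c(\LL)=O(\log N)$ by Corollary~\ref{integral}.
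\end{proof}

For $\LL=\LL_n$ we have $N=n\deg L+\deg M-g+1$, and the point $z$ equals:
\begin{equation}\label{orbit}
z_n=z_0+nQ\,,\qquad z_0=M\big((g-1-\deg M)p\big)\,,\quad Q=L\big(-(\deg L)p\big)\,.
\end{equation}
To these points we apply the following theorem of Faltings \cite[Theorem~2]{fa}.

\begin{thm}\label{faltings}
Let $Y$ be a proper closed subvariety of an abelian variety $A$ over $K$, let $\hat h$ be the N\'eron--Tate height of a symmetric ample line bundle, and let $\varepsilon>0$. Then $\lambda_Y(z)\le\varepsilon\hat h(z)$ for all but finitely many $z\in A(K)\setminus Y$.
\end{thm}

\begin{proof}[Proof of Theorem A]
We may assume that $S\subset X(K)$. Let $\sigma_n$ be the sum of the Dirac measures at the points of $W_n$ outside $S$, divided by $\deg W_n$. For smooth $\varphi$, formulas \eqref{smooth} and \eqref{psi} and Corollary~\ref{integral} give:
\[ \sum_{q\in W_n}\varphi(q)-\deg W_n\int\varphi\,\mu_v=-\int\psi_{\LL_n}\,dd^c\varphi=O(\log n)\,. \]
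At most $g^2\#S$ points are left out in $\sigma_n$, so $\sigma_n\to\mu_v$ weakly.

Let $p\in S$. The points \eqref{orbit} are $K$-rational, of height $O(n^2)$. By \eqref{bound} and Theorem~\ref{faltings}, applied to the finitely many $Y\in\mathcal Y_p$, we have $E_p(\LL_n)=o(n^2)$ as $n$ runs through all integers. Choose a constant $C$ such that $G=C+\sum_{p\in S}(p,\cdot)_a$ is at least $1$ everywhere. We have shown that $\int G\,\sigma_n\to C=\int G\,\mu_v$. Since $\min(G,R)$ is continuous on $X_v$ for each $R>0$, it follows that:
\[ \int(G-R)^+\,\sigma_n\longrightarrow\int(G-R)^+\,\mu_v\,. \]

Now let $\varphi$ be as in the theorem. After scaling, $|\varphi|\le G$. Put $\chi=\max(0,\min(1,3-G/R))$. Then $\chi\varphi$ is continuous on $X_v$, and $|(1-\chi)\varphi|\le2(G-R)^+$. Hence:
\[ \limsup_{n\to\infty}\Big|\int\varphi\,\sigma_n-\int\varphi\,\mu_v\Big|\le4\int(G-R)^+\,\mu_v\,. \]
The right hand side tends to zero as $R\to\infty$.
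\end{proof}

\begin{remark}
The proof applies to any sequence of line bundles $\LL_n$ over $K$, of degrees $d_n\to\infty$, such that $\hat h(\LL_n(-d_no))=O(d_n^2)$.
\end{remark}

\begin{remark}
The divisors in \cite{dj} are described both as $W(\oo((n+g-1)o))$ and as the pullbacks of $\Theta$ under $q\mapsto n(q-o)+(g-1)o$. Both descriptions are covered here. Take $L=\oo(o)$, with $M=\oo((g-1)o)$ for the first and, by Serre duality, $M=\Omega^1_X((1-g)o)$ for the second.
\end{remark}

\begin{remark}\label{transc}
Let $v$ be archimedean and $x\in K(X)$ non-constant. For $\alpha\in\cc$ let $u_n(\alpha)$ be the sum of $\log|x(q)-\alpha|$ over the $q\in W_n$ with $x(q)\ne\infty$, divided by $\deg W_n$. The open set $\bigcup_{n\ge j}\{u_n<-j\}$ contains the finite points of $x(W_n)$ for all $n\ge j$, so it is dense. By Baire's theorem there are transcendental $\alpha$ with $\liminf u_n(\alpha)=-\infty$. Thus the singularities in Theorem~A must be assumed algebraic.
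\end{remark}

\section{Multiples of a point near a subvariety}\label{dioph}

Let $A$ be an abelian variety over $K$ and $Y\subset A$ a proper closed subset. Let $z_0,Q\in A(K)$ and put $z_n=z_0+nQ$. For $T\ge2$ we consider the set:
\[ \mathcal E_Y(C,T)=\{1\le n\le T\,:\,z_n\notin Y,\ \lambda_Y(z_n)>C\log T\}\,. \]

\begin{thm}\label{multiples}
(i) If $v$ is non-archimedean, there is a $C$ such that $\#\mathcal E_Y(C,T)=O(1)$.

(ii) If $v$ is archimedean, then for each $\varepsilon>0$ there is a $C$ such that $\#\mathcal E_Y(C,T)=O(T^\varepsilon)$.
\end{thm}

\begin{proof}[Proof of (i)]
The group $A(K_v)$ is a compact $\ell$-adic Lie group. Hence there is an integer $m\ge1$ such that, for each $0\le a<m$, the map $k\mapsto z_{a+mk}$ extends to a map from $\zz_\ell$ into an affine open set $U$, with coordinates given by power series converging on the closed unit disc. A residue class whose points all lie in $Y$ contributes nothing. For any other class there is an $F$ in the ideal of $Y\cap U$ such that the power series $F(z_{a+mk})$ is not identically zero. By Weierstrass preparation there are $\beta_1,\dots,\beta_e\in\Kv$ with:
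\[ \lambda_Y(z_{a+mk})\le-\log|F(z_{a+mk})|+O(1)=-\sum_i\log|k-\beta_i|+O(1)\,. \]
Distinct integers in $[0,T]$ are at $\ell$-adic distance at least $1/T$. So for each $i$ at most one of them satisfies $|k-\beta_i|<1/T$. For all the remaining $k\le T$ the right hand side is at most $e\log T+O(1)$.
\end{proof}

The proof of (ii) follows the general strategy of Pila and Zannier \cite{pz}. Rational points very close to a definable set were counted by Habegger \cite{ha}. We argue directly instead, in a valued field in which very small quantities become zero. The first step is a version of the determinant method of Bombieri and Pila \cite{bp}.

\begin{lem}\label{algebraic}
Let $(\Omega,\|\cdot\|)$ be a complete, algebraically closed, non-trivially valued non-archimedean field. Let $\Lambda\subset\Omega$ be a subring whose non-zero elements have norm at least $1$. Let $s_1,\dots,s_r$ be any affine coordinates on $\Omega^r$, and $\TT=\Omega\langle s_1,\dots,s_r\rangle$ the Tate algebra. Suppose that $\Sigma\subset\Lambda^r$ is an infinite set on which $\max_j\|s_j\|\le\delta<1$.

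Then there are an irreducible algebraic variety $V\subset\mathbb A^r_\Omega$ containing infinitely many points of $\Sigma$, and a smooth point $x^1\in\Sigma$ of $V$, such that every element of $\TT$ which vanishes on $\Sigma$ is zero in $\widehat\oo_{V,x^1}$.
\end{lem}

\begin{proof}
Let $V$ be a component of the Zariski closure of $\Sigma$, of dimension $m\ge1$. Replace $\Sigma$ by its intersection with the smooth locus of $V$; this is Zariski dense in $V$. Let $I\subset\TT$ be the ideal of the functions vanishing on $\Sigma$, and put $k=\dim\TT/I$. As $\Sigma$ is infinite, $k\ge1$. We claim that $k\ge m$.

By Noether normalisation \cite[Section~6.1.2]{bgr}, there are $y_1,\dots,y_k\in\TT$ of Gauss norm at most $1$ such that $\TT/I$ is finite over $\Omega\langle y_1,\dots,y_k\rangle$. After subtracting their constant terms we have $\|y_j\|\le\delta$ on $\Sigma$. Choose module generators $b_1,\dots,b_e$ of norm at most $1$. A monomial $F$ of degree at most $D$ in the standard coordinates of $\Omega^r$ has Gauss norm at most $c_1^D$, for a constant $c_1\ge1$. By the open mapping theorem there is a constant $c_2$ such that, for $D\ge1$, we can write:
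\begin{equation}\label{expand}
F=\sum_{l,\alpha}c_{l,\alpha}\,b_l\,y^\alpha\quad\text{on }\Sigma\,,\qquad\|c_{l,\alpha}\|\le c_2^D\,.
\end{equation}

Let $F_1,\dots,F_H$ be a maximal family of such monomials which is linearly independent on $V$. Then $H\ge D^m/m!$. By density there are points $p_1,\dots,p_H$ of $\Sigma$ with $\det(F_i(p_j))\ne0$. This determinant lies in $\Lambda$, so its norm is at least $1$. Expand it multilinearly using \eqref{expand}. A non-zero term involves $H$ different pairs $(l,\alpha)$. There are $O(j^k)$ pairs with $|\alpha|\le j$, so for large $H$ the sum of the $|\alpha|$ in such a term is at least $c_3H^{1+1/k}$, with $c_3>0$. Therefore:
\[ 1\le c_2^{DH}\,\delta^{\,c_3H^{1+1/k}}\,. \]
This gives $H=O(D^k)$, and the claim follows on letting $D\to\infty$.

Let $\mathfrak p$ be a minimal prime over $I$ with $\dim\TT/\mathfrak p=k$. Some $x^1\in\Sigma$ is a zero of $\mathfrak p$. Otherwise the intersection of the other minimal primes would vanish on $\Sigma$, and would be contained in $\mathfrak p$. Affinoid domains are equidimensional, so the completed local ring of $\TT/I$ at $x^1$ has dimension at least $m$. It is a quotient of $\widehat\oo_{V,x^1}$, which is a domain of dimension $m$. Hence the two rings are equal.
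\end{proof}

Let $v$ be archimedean, and let $d=\dim A$. We give $A(\cc)$ the flat metric coming from $\exp\colon\cc^d\to A(\cc)$, the basis of the Lie algebra being defined over $K$. Three known theorems will be used.

\begin{itemize}
\item[(a)] (Kawamata \cite{ka}) For an irreducible subvariety $Y\subset A_\cc$, the union $Z$ of all translates of non-zero abelian subvarieties contained in $Y$ is Zariski closed. If the stabiliser of $Y$ is finite, then $Z\ne Y$.
\item[(b)] (Ax \cite{ax}; see also \cite{pz}) If $V\subset\cc^d$ is an irreducible algebraic variety, the Zariski closure of $\exp V$ is a translate of an abelian subvariety.
\item[(c)] (Gaudron \cite{ga}) Let $G$ be a connected commutative algebraic group over $\overline\qq$, with a basis of its Lie algebra over $\overline\qq$, and let $u$ be a complex logarithm of an algebraic point. There is a constant $c$ such that every linear form $\beta$ with integer coefficients bounded by $B\ge2$ satisfies $\beta(u)=0$ or $|\beta(u)|\ge B^{-c}$.
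\end{itemize}

\begin{prop}\label{ball}
Assume that $Q$ is not torsion. Let $Y\subsetneq A_\cc$ and $Z$ be as in (a), and let $\eta,C_1>0$. There is a $C$ such that, for $T\ge C$, any subset of $A(\cc)$ of diameter at most $T^{-2\eta}$ contains at most $C$ points $z_n$ with:
\[ 1\le n\le T\,,\qquad\lambda_Y(z_n)>C\log T\,,\qquad\lambda_Z(z_n)\le C_1\log T\,. \]
\end{prop}

\begin{proof}
Suppose not. Then for each integer $i\ge2$ there is a counterexample with $C=i$ and some $T_i\ge i$. After passing to a subsequence, the offending sets converge to a point. We may thus assume that they lie in a fixed small closed ball, contained in an affine open set $U\subset A_\cc$.

Put $r=2d+1$. Let $\gamma_1$ be a logarithm of $Q$, let $\gamma_2,\dots,\gamma_r$ be a basis of the period lattice, and define $\gamma\colon\cc^r\to\cc^d$ by $\gamma(x)=\sum x_j\gamma_j$. This map is surjective, and it is injective on $\zz^r$. By (c) for $G=A^r$ there is a constant $c$ with:
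\begin{equation}\label{baker}
|\gamma(x)|\ge(2|x|)^{-c}\qquad\text{for }0\ne x\in\zz^r\,.
\end{equation}
Write the points of the $i$-th counterexample as $z_0+\exp\gamma(x)$, where $x$ runs through a set $\Sigma_i\subset\zz^r$ with more than $i$ elements. We can do this in such a way that $|x|=O(T_i)$ and $|\gamma(x-x^0_i)|\le T_i^{-2\eta}$ for all $x\in\Sigma_i$, where $x_i^0\in\Sigma_i$ is a base point.

We now pass to Robinson's field of asymptotic numbers \cite{lr}. Fix a non-principal ultrafilter on the indices $i$. For a sequence $a=(a_i)$ of complex numbers, let $\|a\|$ be the limit of $|a_i|^{1/\log T_i}$ along it. On the ring of sequences with $\|a\|<\infty$ this is a multiplicative ultrametric seminorm, and the quotient by its kernel is a field containing $\cc$. Let $\Omega$ be the completed algebraic closure of this field. The class $\tau$ of $(T_i)$ has norm $\mathrm e$. The classes of sequences of integers form a subring $\Lambda$ as in Lemma~\ref{algebraic}.

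Let $\Sigma\subset\Lambda^r$ be the set of classes of the sequences $(x_i)$ with $x_i\in\Sigma_i$, and let $x^0$ be the class of $(x_i^0)$. The set $\Sigma$ is infinite, and by \eqref{baker} the map $\gamma$ is injective on it. Each $x\in\Sigma$ determines a point $z(x)\in U(\Omega)$, at which $F\in\oo(U)$ takes the value $\big(F(z_0+\exp\gamma(x_i))\big)_i$. All these values have norm at most $1$. The inequalities for $\lambda_Y$ and $\lambda_Z$ imply that:
\[ z(x)\in Y(\Omega)\setminus Z(\Omega)\,. \]

Put $(s_1,\dots,s_d)=\tau^\eta\gamma(x-x^0)$. Complete the components of $\gamma$ to a basis of the linear forms on $\cc^r$ by forms $l_{d+1},\dots,l_r$, and put $s_j=\tau^{-1-\eta}l_j(x-x^0)$ for $j>d$. Then $\|s_j\|\le\mathrm e^{-\eta}$ on $\Sigma$ for all $j$. Let $\partial_1,\dots,\partial_d$ be the invariant derivations belonging to the coordinates of $\cc^d$. For $F\in\oo(U)$ the series:
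\[ \widetilde F(x)=\sum_\alpha\frac{(\partial^\alpha F)(z(x^0))}{\alpha!}\,\gamma(x-x^0)^\alpha \]
lies in $\TT=\Omega\langle s_1,\dots,s_r\rangle$. For $x\in\Sigma$ we have $\widetilde F(x)=F(z(x))$. Indeed, for each fixed $k$ the remainder of order $k$ in the complex Taylor formula is $O(T_i^{-2\eta k})$, so its class has norm at most $\mathrm e^{-2\eta k}$. Applying this to the derivatives of $F$, we see that the expansion of $\widetilde F$ at any point $x^1\in\Sigma$ is:
\begin{equation}\label{formal}
\sum_\alpha\frac{(\partial^\alpha F)(z^1)}{\alpha!}\,\gamma(x-x^1)^\alpha\,,\qquad z^1=z(x^1)\,.
\end{equation}
Take $V$ and $x^1$ from Lemma~\ref{algebraic}. Then $\gamma$ is not constant on $V$, we have $z^1\notin Z$, and \eqref{formal} is zero in $\widehat\oo_{V,x^1}$ for every $F$ in the ideal of $Y\cap U$.

These three assertions are algebraic, so we can transfer them to $\cc$. Choose a countable algebraically closed field $k_0\subset\cc$ over which $A$, $U$, $Y$, $Z$, $\gamma$ and the $\partial_j$ are defined. The objects $V$, $x^1$ and $z^1$ are defined over a countable algebraically closed extension of $k_0$ in $\Omega$, and this extension embeds in $\cc$ over $k_0$. We obtain complex objects $V$, $x^1$, $z^1$ with the same three properties.

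Over $\cc$, the series \eqref{formal} is the Taylor series of $F(z^1+\exp\gamma(x-x^1))$. So $z^1+\exp\gamma(x-x^1)$ lies in $Y$ for $x\in V$ near $x^1$, and hence for all $x\in V$. Let $V'$ be the closure of $\gamma(V-x^1)$. It is an irreducible variety of positive dimension through the origin, and $z^1+\exp V'\subset Y$. By (b), there is a non-zero abelian subvariety $B$ with $z^1+B\subset Y$. This contradicts $z^1\notin Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multiples}(ii)]
We allow $Y$ to be any proper closed subset of $A_\cc$, and use induction on $\dim Y$, for all $A$, $z_0$ and $Q$ at once. If $Y$ is empty or $Q$ is torsion, then $\mathcal E_Y(C,T)$ is empty for large $C$. Since $\lambda_{Y\cup Y'}\le\lambda_Y+\lambda_{Y'}+O(1)$, we may assume that $Y$ is irreducible.

Suppose that $Y$ is stable under a non-zero abelian subvariety $B$. This is defined over $\overline K$. Then $Y$ is the inverse image of $Y/B\subset A/B$, and $\lambda_Y$ is the pullback of $\lambda_{Y/B}$ up to $O(1)$. The induction hypothesis for $Y/B$ gives the result.

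Otherwise $\dim Z<\dim Y$ by (a), so there is a $C_1$ with $\#\mathcal E_Z(C_1,T)=O(T^\varepsilon)$. Take $\eta=\varepsilon/4d$, and $C$ as in Proposition~\ref{ball}. Every $n$ in $\mathcal E_Y(C,T)\setminus\mathcal E_Z(C_1,T)$ satisfies the three conditions of that proposition. As $A(\cc)$ is covered by $O(T^{4d\eta})$ sets of diameter $T^{-2\eta}$, there are $O(T^\varepsilon)$ such $n$.
\end{proof}

\section{Proof of Theorem B}\label{proofB}

We may assume that the zeros and poles of $f$ are rational over $K$. Let $p$ be one of them, let $Y\in\mathcal Y_p$, and let $z_n$ be as in \eqref{orbit}. Take $C$ from Theorem~\ref{multiples}, and call $n$ \emph{bad} for $(p,Y)$ if $z_n\notin Y$ and $\lambda_Y(z_n)>2C\log n$. A bad $n$ with $\sqrt T<n\le T$ belongs to $\mathcal E_Y(C,T)$. Apply this to $T,T^{1/2},T^{1/4},\dots$, which takes $O(\log\log T)$ steps. We find that the number of bad $n\le T$ is $O(\log\log T)$ in case (i), and $O(T^\varepsilon)$ in case (ii).

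There are finitely many pairs $(p,Y)$. If a large $n$ is bad for none of them, then $E_p(\LL_n)=O(\log n)$ for each $p$ by \eqref{bound}. Formula \eqref{sumf} then gives $\Delta_n(f)=O(\log n/n^2)$. This proves (i) and (ii).

It remains to show that the order is optimal. Take $\LL_n=\oo((n+g-1)o)$, so that $N=n$, and a function $f$ whose only pole is $o$. The point $\LL_n(-no)=\oo((g-1)o)$ lies on $\Theta$ and does not depend on $n$. So its partition $\nu$ at $o$ is fixed and non-empty. Suppose that $n$ runs through a set on which the points $\LL_n(-np)$, for $p$ a zero of $f$, stay in a compact subset of $P(K_v)\setminus\Theta$. The constants $c(\LL_n)$ cancel when \eqref{exact} is substituted in \eqref{sumf}, and we obtain:
\begin{equation}\label{second}
gn^2\Delta_n(f)=-\deg(f)\log|d_\nu(n)|+O(1)\,.
\end{equation}

Let $v$ be archimedean and $X$ arbitrary. After adding a constant to $f$, its zeros avoid $W_g$. Translations of a compact group are uniformly recurrent, so the condition above holds on a set of integers with bounded gaps. On this set the right hand side of \eqref{second} is $-|\nu|\deg(f)\log n+O(1)$.

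Let $v$ lie over $\ell$. Take an elliptic curve $(X,o)$ with Weierstrass coordinate $x$, a torsion point $p\ne o$ of order prime to $\ell$, and $f=x-x(p)$. The condition holds for the powers $n$ of $\ell$, and $d_\nu(n)=n$. The right hand side of \eqref{second} is then $2\log n+O(1)$, and there are $\gg\log T$ such $n\le T$. This completes the proof of Theorem~B. \qed

\begin{remark}\label{open}
One expects that $\Delta_n(f)=O(\log n/n^2)$ without exceptions. If $p\notin W_n$, then \eqref{exact} gives $E_p(\LL_n)=\lambda_\Theta(z_0+nQ)+O(\log n)$. For these $n$ the bound $E_p(\LL_n)=O(\log n)$ is therefore equivalent to a bound of the kind conjectured in \cite{djm}, which we have not proved. For the exceptional $n$ of Theorem~B we obtain only $\Delta_n(f)\to0$, and this is ineffective because of the use of Theorem~\ref{faltings}.
\end{remark}

\end{document}
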